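\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\overline{\omega}}
\newcommand{\ze}{\overline{\zeta}}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip\labelsep{\bfseries #1}]}{\ Q.E.D.\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}

\centerline{\bf\Large SINGULARITIES OF DONALDSON'S FLOW OF SURFACES}
\vspace{4pt}
\centerline{\bf\Large IN A HYPERK\"AHLER FOUR-MANIFOLD}
\bigskip\bigskip

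\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} \ We prove a monotonicity formula for Donaldson's flow of surfaces in a compact hyperk\"ahler 4-manifold. We deduce that the Special H-flow has no Type I singularities, as conjectured by Song and Weinkove. We then show that finite time singularities do form, even for embedded tori in a flat torus which are locally graphs of area preserving maps. The same construction shows that a graph condition for convergence of the flow is sharp.

\section{Introduction}

Let $(M,\overline g,I,J,K)$ be a compact hyperk\"ahler 4-manifold with K\"ahler forms $\om_1,\om_2,\om_3$, and let $S$ be a closed connected surface with an area form $\rho$. Donaldson \cite{Do} observed that the three functions $N_a=f^*\om_a/\rho$ are moment maps on the space of maps $f:S\to M$. Writing $\xi_a$ for their Hamiltonian vector fields, so that $\rho(\xi_a,\cdot)=dN_a$, the associated gradient flow is
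\begin{equation}\label{flow}
\frac{\partial f}{\partial t}=If_*\xi_1+Jf_*\xi_2+Kf_*\xi_3=\lambda\nabla\lambda+\lambda^2H .
\end{equation}
In the last expression $f$ is an immersion, $H$ is its mean curvature vector, and $\lambda=d\mu/\rho$, where $d\mu$ is the induced area form.

Song and Weinkove \cite{SW} named (\ref{flow}) the \emph{H-flow} and began its analytic study. Put $\theta=\om_2+i\om_3$. The flow preserves the set $\mathcal N$ of immersions with $f^*\theta=\rho$ \cite{Do,SW}, and a solution in $\mathcal N$ is called a \emph{Special H-flow}. At a finite singular time $T$ of a Special H-flow the second fundamental form $A$ blows up \cite[Theorem 2]{SW}. The singularity is of \emph{Type I} if $(T-t)|A|^2$ stays bounded, and of \emph{Type II} otherwise.

For the symplectic mean curvature flow there are no Type I singularities, by the work of M.-T.~Wang \cite{Wa1} and Chen--Li \cite{CL}. For the Special H-flow, \cite[Theorem 3]{SW} excludes those Type I singularities at which $\lambda$ satisfies a H\"older condition in space and time. The authors conjectured that this condition is unnecessary. Our first result confirms their conjecture.

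\begin{theorem}\label{t1}
The Special H-flow has no Type I singularities. That is, if the maximal existence time $T$ is finite, then
$$\limsup_{t\to T}\ (T-t)\sup_S|A|^2=\infty .$$
\end{theorem}

The H\"older condition enters \cite{SW} because the diffusion coefficient $\lambda^2$ in Huisken's kernel \cite{Hu} is frozen at a constant. We integrate Huisken's kernel over all diffusion coefficients between $0$ and $\lambda^2$ instead. The troublesome terms then cancel exactly, and we obtain a monotonicity formula for every H-flow, special or not (Proposition \ref{mono}).

We turn to the question of which flows converge. Lee \cite{Le} proved convergence for data which are $C^1$ close to a strongly stable complex Lagrangian surface. Song and Weinkove \cite[Theorem 4]{SW} proved convergence when $M$ carries a parallel anti-self-dual calibrating form $\ze$ and
\begin{equation}\label{pinch}
f_0^*\om_2>(1-\ep)\,d\mu,\qquad f_0^*\ze>(1-\ep)\,d\mu
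\end{equation}
for a sufficiently small $\ep$. Their hypothesis can be replaced by one involving no smallness.

\begin{theorem}\label{t2}
Let $\ze$ be a parallel anti-self-dual calibrating form on $M$, and let $a=1$ or $a=-1$. If $f_0\in\mathcal N$ satisfies $f_0^*(\ze+a\,\om_1)\ge0$, then the Special H-flow exists for all time and converges smoothly to a parametrization of a totally geodesic complex curve.
\end{theorem}

In particular $\ep=1-1/\sqrt2$ is allowed in (\ref{pinch}). When the inequality in Theorem \ref{t2} is strict, the surface is a graph over an $I$-complex line, and its potential evolves by $v_t=(\det D^2v-1)/\Delta v$. This is a torus invariant case of the flow of Fu, Yau and Zhang \cite{FYZ} (see also Takahashi \cite{Ta}), so the strict case can be extracted from their work. We give a short direct proof which includes the borderline case.

One would expect much more to be true. For a Lagrangian surface, $f^*\ze>0$ says that the surface is locally the graph of an area preserving map. In a product of flat tori, the mean curvature flow of the graph of an area preserving diffeomorphism exists for all time and converges \cite{Wa2,Sm,Wa3}. The natural analogue would allow $\ep=1$ in (\ref{pinch}). Our last theorem shows that this analogue is false, and that Theorem \ref{t2} fails for every $a$ strictly between $-1$ and $1$.

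\begin{theorem}\label{t3}
Let $-1<a<1$. There exist a flat hyperk\"ahler torus $M$ with a parallel anti-self-dual calibrating form $\ze$, a 2-torus $(S,\rho)$, and an embedding $f_0\in\mathcal N$ with
$$f_0^*(\ze+a\,\om_1)>0,$$
such that the Special H-flow starting at $f_0$ develops a Type II singularity in finite time.
\end{theorem}

We know of no earlier examples of finite time singularities for this flow. The idea is as follows. A very long and nearly holomorphic cylinder in the surface absorbs the area $\rho$ of the rest of the surface in a very short time. In the limit the process is governed by the free boundary problem of Hele-Shaw flow with suction, which is known to break down (see \cite{GV}). We arrange that the limiting problem cannot be solved without a change of topology. The relation between Hele-Shaw flow and holomorphic discs with boundary on a Lagrangian graph appears in the work of Ross and Witt Nystr\"om \cite{RW}. Our proof is by contradiction and uses no results on Hele-Shaw flow. It does not identify the shape of the singularity, or the best $\ep$ in (\ref{pinch}).

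Section 2 collects some evolution equations. The monotonicity formula and Theorem \ref{t1} are proved in section 3, and Theorem \ref{t2} in section 4. We study the free boundary problem in section 5 and apply it in section 6 to prove Theorem \ref{t3}.

\section{Evolution equations}

Along an H-flow set
$$\Box=\frac{\partial}{\partial t}-\lambda\dv(\lambda\nabla\,\cdot\,)=\frac{\partial}{\partial t}-\lambda^2\triangle-\lambda\nabla\lambda\cdot\nabla .$$
For functions $\phi$ on $S\times[0,T)$ and $\psi$ on $M$, the divergence theorem and (\ref{flow}) give
\begin{equation}\label{box}
\frac{d}{dt}\int_S\phi\,\rho=\int_S(\Box\phi)\,\rho,\qquad
\Box(\psi\circ f)=-\lambda^2\operatorname{tr}_S\overline\nabla^2\psi .
\end{equation}
Along a Special H-flow we write $u=N_1$. Since $N_2=1$ and $N_3=0$, we have $\lambda^2=1+u^2$ and $\partial_tf=If_*\xi_1$.

\begin{lemma}\label{lemu}
Along the Special H-flow, $\Box u=0$ and $\nabla u=\lambda^2KH$.
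\end{lemma}
\begin{proof}
Let $X$ be tangent to $S$. Then $\om_1(I\xi_1,X)=-\overline g(\xi_1,X)=\lambda\,{*du}(X)$. By Cartan's formula $\partial_t(u\rho)=d(\lambda\,{*du})$, which is the first equation. For the second, $S$ is $\om_3$-Lagrangian, so
$\om_3(\lambda^2H,X)=\om_3(I\xi_1,X)=\om_2(\xi_1,X)=du(X)$.
\end{proof}

In particular $u$ and $\lambda$ are bounded in terms of the initial data. We need a scale invariant form of the derivative estimates of \cite{SW}. Constants in the next lemma depend on $M$ and $\sup\lambda$.

\begin{lemma}\label{shi}
Along the Special H-flow, $\Box|A|^2\le C_1(1+|A|^2)^2$. If $0<r\le1$ and $|A|\le1/r$ on $S\times[t_0-r^2,t_0]$, then $|\nabla^kA|\le C(k)\,r^{-k-1}$ at time $t_0$.
\end{lemma}
\begin{proof}
Regard $A$ as a cubic form on $S$. By \cite[Proposition 2.3 and Lemma 4.2]{SW} and Lemma \ref{lemu},
$$\partial_tA=\lambda^2\triangle A+A*\nabla A+A*A*A+\overline R*A+1*\overline\nabla\,\overline R,\qquad
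\partial_tg=1*\nabla A+A*A,\qquad \nabla u=1*A,$$
where $*$ denotes contractions with coefficients which are smooth functions of $u$. The first claim follows, since the term $C|A|^2|\nabla A|$ can be absorbed by $-2\lambda^2|\nabla A|^2$.

For the second we use Shi's argument \cite{Sh}. Rescale so that $r=1$, and suppose inductively that $A,\dots,\nabla^{k-1}A$ are bounded. Differentiating the equations above gives
$$\Box|\nabla^{k-1}A|^2\le-|\nabla^kA|^2+C,\qquad \Box|\nabla^kA|^2\le-|\nabla^{k+1}A|^2+C(1+|\nabla^kA|^3).$$
For $N$ large, $Q=(N+|\nabla^{k-1}A|^2)|\nabla^kA|^2$ therefore satisfies $\Box Q\le-Q^2/C+C$. The maximum principle bounds $Q$ on a slightly shorter time interval ending at $t_0$.
\end{proof}

\section{A monotonicity formula}

Embed $M$ isometrically in a Euclidean space, with a given point $y_0\in M$ at the origin. The mean curvature of $S$ in the Euclidean space is $H+E$, where $E$ is bounded. Fix $T<\infty$, write $\tau=T-t$, and define
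$$\Phi(y,b,t)=\frac1\tau\int_0^b s\,e^{-|y|^2/4s\tau}\,ds,\qquad
\Psi(y,b,t)=\frac1\tau\int_0^b e^{-|y|^2/4s\tau}\,ds .$$
On $S$ we evaluate these functions at $y=f$ and $b=\lambda^2$.

\begin{proposition}\label{mono}
Along any H-flow on $[0,T)$,
$$\frac{d}{dt}\int_S\Phi\,d\mu\le C\int_S\Phi\,d\mu-\frac14\int_S\Psi\left(\frac{|f^\perp|^2}{4\tau^2}+\lambda^4|H|^2+|\nabla\lambda^2|^2\right)d\mu,$$
where $C$ depends only on the embedding of $M$ and on $\sup_S\lambda|_{t=0}$.
\end{proposition}
\begin{proof}
Let $D$ denote the gradient in $y$. From the definitions,
\begin{equation}\label{kernel}
D\Phi=-\frac{\Psi\,y}{2\tau},\qquad b\,D\Phi_b=-\frac{\Phi_b\,y}{2\tau},\qquad
\Phi_t=\frac{2\Phi+y\cdot D\Phi}{2\tau}.
\end{equation}
Since $e^{-|y|^2/4s\tau}$ is nondecreasing in $s$, we also have
\begin{equation}\label{kineq}
\Phi\le b\Psi,\qquad \Psi\le\Phi_b,\qquad (b\Phi_b)_b\ge0 .
\end{equation}
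By \cite[Proposition 2.3]{SW}, $\partial_tb=b\triangle b-2b^2|H|^2$, so $b$ is bounded by its initial supremum. Reparametrize $S$ to remove the tangential velocity $\frac12\nabla b$. Then
$$\partial_tf=bH,\qquad \partial_t\,d\mu=-b|H|^2d\mu,\qquad \partial_tb=b\triangle b-\tfrac12|\nabla b|^2-2b^2|H|^2 .$$
Integrating by parts and using the second identity in (\ref{kernel}),
$$\int_S b\Phi_b\triangle b\,d\mu=\int_S\Big(\frac{\Phi_b\,f\cdot\nabla b}{2\tau}-(b\Phi_b)_b|\nabla b|^2\Big)d\mu .$$
The first term on the right combines with $\Phi_t$ to form a divergence. Indeed, with $Z=f^\perp/2\tau$,
$$\Phi_t+\frac{\Phi_b\,f\cdot\nabla b}{2\tau}=\frac{\dv_S(\Phi f)}{2\tau}-\Psi|Z|^2,$$
and $\int_S\dv_S(\Phi f)\,d\mu=-\int_S\Phi\,(H+E)\cdot f\,d\mu$. Collecting terms, we obtain the identity
\begin{align*}
\frac{d}{dt}\int_S\Phi\,d\mu=-\int_S\Big\{&\Psi|Z|^2+(\Phi+b\Psi)H\cdot Z+(b\Phi+2b^2\Phi_b)|H|^2\\
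&+\big((b\Phi_b)_b+\tfrac12\Phi_b\big)|\nabla b|^2+\Phi\,E\cdot Z\Big\}\,d\mu .
\end{align*}
By (\ref{kineq}), the sum of the first three terms in braces is at least
$$\Psi\big(|Z|^2-2b|H||Z|+2b^2|H|^2\big)\ge\tfrac13\Psi\big(|Z|^2+b^2|H|^2\big),$$
and the fourth is at least $\frac12\Psi|\nabla b|^2$. Finally $|\Phi\,E\cdot Z|\le\frac1{12}\Psi|Z|^2+3b|E|^2\Phi$.
\end{proof}

We now combine this with a barrier for the curvature. For a different flow of symplectic surfaces, W.~Wang \cite{WW} has also excluded Type I singularities by combining monotonicity with a propagation estimate.

\begin{proof}[Proof of Theorem \ref{t1}]
Set $W=1+|A|^2$ and suppose that $\tau W\le C_2$. Fix $y_0\in M$. Since $\lambda\ge1$ we have $\Psi\ge\frac1{2\tau}e^{-|f|^2/2\tau}$. Proposition \ref{mono} shows that $\int_S\Psi(|Z|^2+|H|^2)d\mu$ is integrable in time. Hence there are times $t_j=T-\tau_j\to T$ at which
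$$\int_S e^{-|f|^2/2\tau_j}\big(|Z|^2+|H|^2\big)\,d\mu\to0 .$$
We claim that for every $R$,
\begin{equation}\label{flat}
\sup\big\{\tau_jW(x,t_j)\ :\ |f(x,t_j)-y_0|\le R\sqrt{\tau_j}\big\}\to0,
\end{equation}
where the supremum of the empty set is taken to be zero. If not, dilate by $\tau_j^{-1/2}$. By Lemma \ref{shi}, intrinsic discs about the offending points subconverge smoothly to a disc in $T_{y_0}M$ with $H=0$, $f^\perp=0$ and $A\not\equiv0$. Differentiating $f^\perp=0$ gives $A(f,\cdot)=0$. A trace-free symmetric $2\times2$ matrix with a kernel is zero, so $A=0$ wherever $f\neq0$, and hence everywhere. This contradiction proves (\ref{flat}).

For $y_1\in M$ define
$$h=1+\frac{|f-y_1|^2}{N\tau},\qquad B=\ep\,(\tau_j\tau)^{-1/2}h^p,$$
where $p=2C_1C_2+1$ and $\ep=2^{-p-3}/C_1$. By (\ref{box}), $\tau\Box h\ge h-1-C/N$. Also $\tau\lambda^2|\nabla h|^2\le Ch/N$. For $N$ large, independently of $j$ and $y_1$, it follows that
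$$\frac{\tau\,\Box B}{B}\ge\frac14+p\Big(1-\frac1h\Big).$$
By (\ref{flat}) and the bound $\tau W\le C_2$, we can fix $j$ so that $W<B$ on $S$ at time $t_j$ when $y_1=y_0$. The same then holds for all $y_1$ in a neighborhood $\mathcal U$ of $y_0$.

Suppose that $W$ first touches $B$ at a later time. At the point of contact $\Box B\le\Box W\le C_1W^2$, so that $\frac14+p(1-1/h)\le C_1\tau W$. If $h\ge2$ this contradicts $\tau W\le C_2$. If $h\le2$ it contradicts $\tau W=\tau B\le2^p\ep$. Thus $W<B$ on $[t_j,T)$ for every $y_1\in\mathcal U$.

Taking $y_1=f(x,t)$, we find $W(x,t)\le C\tau^{-1/2}$ whenever $f(x,t)\in\mathcal U$ and $t\ge t_j$. As $M$ is compact, $W\le C\tau^{-1/2}$ on all of $S\times[0,T)$. Then $\Box W\le C\tau^{-1/2}W$, and $W$ is bounded by the maximum principle. This contradicts the blow-up of $|A|$ at time $T$.
\end{proof}

\section{Convergence of graphs}

In this section we prove Theorem \ref{t2}. The complex structures defined by $\om_1$ and $\ze$ commute, and their product splits $TM$ into two parallel plane fields. Being Ricci flat, $M$ is therefore flat. No element of $SU(2)$ other than the identity has eigenvalue 1, so the deck transformations are translations and $M$ is a torus. Choose orthonormal linear coordinates with
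$$\om_1=dy^1\wedge dy^2+dy^3\wedge dy^4,\qquad \ze=dy^1\wedge dy^2-dy^3\wedge dy^4,\qquad \theta=d(y^1+iy^2)\wedge d(y^3+iy^4).$$

\begin{lemma}
For $a=\pm1$, the condition $f^*(\ze+a\,\om_1)\ge0$ is preserved by the Special H-flow.
\end{lemma}
\begin{proof}
Write $\{\phi,\psi\}=d\phi\wedge d\psi/\rho$, $F^{AB}=\{f^A,f^B\}$ and $X_C=\{\,\cdot\,,f^C\}$. The vector fields $X_C$ preserve $\rho$, and $\sum_C(X_C\phi)^2=\lambda^2|\nabla\phi|^2$. Hence $\Box=\partial_t-\sum_CX_C^2$. Each $X_C$ is a derivation of the bracket and $\Box f^A=0$, so
$$\Box F^{12}=-2\sum_C\{F^{1C},F^{2C}\}.$$
Put $P=F^{12}$ and $Q=F^{34}$. Since $f^*\theta=\rho$, we may write $F^{13}=p+\frac12$, $F^{24}=p-\frac12$ and $F^{23}=-F^{14}=q$. Then $\Box P=-4\{p,q\}$. The Pl\"ucker relation reads $p^2+q^2=\frac14+PQ$, and it implies
$$\tfrac14\{p,q\}=\tfrac12\big(p\,\{PQ,q\}-q\,\{PQ,p\}\big)-PQ\,\{p,q\}.$$
So $P$ satisfies a homogeneous linear parabolic equation with smooth coefficients. Both of the conditions $P\ge0$ and $P\le0$ are therefore preserved. Since $f^*(\ze+\om_1)=2P\rho$, this proves the case $a=1$. The case $a=-1$ follows on replacing $\ze$ by $-\ze$.
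\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For a small fixed $\gamma>0$, the form $\frac12(\ze+a\cos\gamma\;\om_1+\sin\gamma\;\om_2)$ is the pull-back of the area form under an orthogonal projection $\pi$ onto a plane. Its restriction to $S$ is at least
$$\tfrac12\big(\sin\gamma-(1-\cos\gamma)\sup|u|\big)\rho\ \ge\ d\mu/C .$$
On the universal cover, $\pi\circ f_t$ is thus a covering map of the plane, and so a diffeomorphism. It descends to a uniformly bi-Lipschitz diffeomorphism from $S$ to a flat torus which does not depend on $t$. The lifted surfaces are uniformly Lipschitz entire graphs.

The graph coordinates are annihilated by $\Box$. In these coordinates $\Box u=0$ therefore becomes $u_t=\lambda^2g^{ij}\partial_i\partial_ju$, which is uniformly parabolic. Since $u$ is bounded, the interior estimate of Krylov and Safonov \cite{KS} gives a uniform H\"older bound for $u$ away from $t=0$.

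Suppose that $|A|$ is unbounded on the maximal time interval. Dilate about points $(x_j,t_j)$ at which $|A|$ attains its maximum over $S\times[0,t_j]$, with these maxima tending to infinity. By Lemma \ref{shi}, the time slices subconverge smoothly to a nonflat entire Lipschitz graph. By the H\"older bound $u$ is constant on the limit, which is then minimal by Lemma \ref{lemu}. But a two-dimensional entire minimal graph with bounded gradient is a plane \cite{CO}. Hence $A$ and all of its derivatives are bounded, and the flow exists for all time.

Let $\overline u$ be the $\rho$-average of $u$, which is constant in time. The Poincar\'e inequality holds uniformly, so
$$\frac{d}{dt}\int_S(u-\overline u)^2\rho=-2\int_S\lambda^2|\nabla u|^2\rho\le-\frac1C\int_S(u-\overline u)^2\rho .$$
By interpolation, all derivatives of $u$ decay exponentially. So do the velocity $u\nabla u-K\nabla u$ and its derivatives. Hence $f_t$ converges smoothly to an immersion with $u=\overline u$. Its image is calibrated by $(\overline u\,\om_1+\om_2)/\sqrt{1+\overline u^2}$, and so is a complex curve. Since $S$ is a torus and $M$ is flat, the Gauss equation and the Gauss--Bonnet theorem give $A=0$.
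\end{proof}

\section{A free boundary problem}

This section does not involve the flow. Let $\cC=\C/2\pi\mathbb Z$, with coordinate $z=x+iy$, and put $\cD_\pm=\partial_y^2\pm\partial_x^2$. Thus $\cD_+$ is the Euclidean Laplacian $\Delta$. With $\alpha=10^{-3}$, define
$$Z=X+iY=z+i\alpha(e^{iz}-1),\qquad \cH=\{y>-1,\ Y>0\},\qquad \Gamma=\partial\cH .$$
On $\{y\ge-1\}$ we have $|Z'-1|\le3\alpha$ and $|Z''|\le3\alpha$. So $\Gamma$ is a closed curve through $0$, close to $\{y=0\}$, and $Z$ maps $\cH$ conformally onto the half cylinder $\{Y>0\}$. Let $V=\im(2Z-\sin Z)$.

\begin{lemma}\label{pot}
There is a locally Lipschitz function $v_0$ on $\cC$ such that:
\begin{enumerate}
\item[(i)] $\cD_\pm v_0\ge0$ in the sense of distributions;
\item[(ii)] $v_0=0$ outside $\cH$, $v_0$ is $C^{1,1}$ on $\overline\cH$, and $\partial_Yv_0=2-\cos X$ along $\Gamma$ from above;
\item[(iii)] $v_0=V$ on $\cH\cap B$, for some open disc $B$ centered at $0$;
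\item[(iv)] $v_0=N(y-\frac12)^2$ for $y\ge1$, for some $N>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\cD_+V=0$ and $\cD_-V=2V_{yy}$. Since $V=Y+O(|z|^3)$, we have $V_{yy}(0)=\alpha>0$. Choose $r\in(0,1)$ such that $V_{yy}>0$ on $\Gamma\cap\{|x|\le r\}$, and let $\beta=(\cos r-\cos x)_+$. Then $\beta\beta''\ge-2\beta^2$ almost everywhere. On $\cH\cap\{Y\le\frac12\}$,
\begin{align*}
\cD_+(\beta^2Y^2)&=2\beta^2|\nabla Y|^2+8\beta\beta'YY_x+2(\beta'^2+\beta\beta'')Y^2\ge\beta^2\big(2|\nabla Y|^2-8Y_x^2-4Y^2\big)\ge0,\\
\cD_-(\beta^2Y^2)&\ge\beta^2-CY .
\end{align*}
Choose $N'>0$ such that $2V_{yy}+N'\beta^2>0$ on $\Gamma$. Then $v'=V+N'\beta^2Y^2$ satisfies $\cD_\pm v'\ge0$ on $\cH\cap\{Y\le\kappa\}$ for some $\kappa>0$. On $\cH\cap\{Y>\kappa,\ y\le1\}$ we have $\cD_\pm(Y-\kappa)^2\ge1$. So for $N''$ large, $v''=v'+N''(Y-\kappa)_+^2$ satisfies $\cD_\pm v''\ge0$ on $\cH\cap\{y\le1\}$.

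Let $\eta(y)$ be a smooth cutoff, equal to 1 for $y\le\frac12$ and to 0 for $y\ge1$. Define $v_0=\eta v''+N(y-\frac12)_+^2$ on $\cH$, and $v_0=0$ elsewhere. Properties (ii)--(iv) are clear, and (i) holds off $\Gamma$ if $N$ is large. The jump of the gradient across $\Gamma$ contributes a positive measure to $\cD_\pm v_0$, because $2-\cos X>0$ and $Y_y^2>Y_x^2$.
\end{proof}

For $0<\delta<\frac12$, let $v_\delta$ be the sum of $\delta y^2$ and the mollification of $v_0$ at scale $\delta$. Then $\cD_\pm v_\delta>0$, and $v_\delta$ depends only on $y$ when $|y|\ge\frac32$. Put $k_\delta=-2i\,\partial_zv_\delta$. This equals $4\delta$ on the circle $\{y=-2\}$. Let $\varphi=\min(Y,1)$ on $\cH$, and $\varphi=0$ elsewhere.

Let $E\subset\{-2\le y\le4\}$ be a compact \emph{connected} set containing $\{y=-2\}$. We call $E$ \emph{$\delta$-admissible} if there is a bounded continuous function $g:\cC\to\C$ with
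$$g=4\delta\ \text{ on }\{y\le-2\},\qquad g=k_\delta\ \text{ on }E,\qquad \partial_{\bar z}g=1_E\,\partial_{\bar z}k_\delta\ \text{ as distributions}.$$

\begin{proposition}\label{gap}
If $\ep>0$ is sufficiently small, and $\delta$ is sufficiently small depending on $\ep$, then no $\delta$-admissible set $E$ satisfies
\begin{equation}\label{window}
\frac\ep2\le\int_E\varphi\,\Delta v_\delta\,dx\,dy\le\ep .
\end{equation}
\end{proposition}
\begin{proof}
Fix $\ep\in(0,1)$, and suppose that such sets $E_\delta$, with functions $g_\delta$, exist for a sequence $\delta\to0$. Put $\mu_\delta=1_{E_\delta}\Delta v_\delta\,dx\,dy$ and
$$h_\delta(z)=\frac1{2\pi}\int\log\big|1-e^{-i(z-z')}\big|\,d\mu_\delta(z').$$
Then $\Delta h_\delta=\mu_\delta$. The function $g_\delta+2i\,\partial_zh_\delta$ is bounded and holomorphic, and tends to $4\delta$ as $y\to-\infty$. It is therefore equal to $4\delta$, so $|\nabla v_\delta-\nabla h_\delta|=4\delta$ on $E_\delta$.

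Along a subsequence, $\mu_\delta$ converges weakly to a measure $\mu$ with $0\le\mu\le\Delta v_0$, and $E_\delta$ converges in the Hausdorff sense to a continuum $E$ containing the support of $\mu$. Let $h$ be the potential of $\mu$, defined as above. The measure $\Delta v_0$ is the sum of $(2-\cos X)\,dX$ on $\Gamma$ and a measure of bounded density on $\cH\setminus B$. Consequently $h$ is continuous. Moreover $\nabla h_\delta\to\nabla h$ and $\nabla v_\delta\to\nabla v_0$ locally uniformly off $\Gamma$. Hence
$$\nabla h=\nabla v_0\quad\text{on }E\setminus\Gamma .$$

Below $\Gamma$ the function $h$ is harmonic, its gradient vanishes on $\{y=-2\}$, and it tends to zero as $y\to-\infty$. So $h=0$ outside $\cH$. Since $h$ grows at most linearly, on $\cH$ we have $h=\sigma Y+G$. Here $\sigma$ is a constant, and $G$ is the Green potential of $\mu'=\mu|_\cH$ on the half cylinder. The measure $\mu'$ has bounded density and $\int\varphi\,d\mu'\le\ep$. Splitting $\cH$ at $Y=\sqrt\ep$ gives $\mu'(\cH)\le C\sqrt\ep$, so the density has $L^3$ norm at most $C\ep^{1/6}$. It follows that $G\in C^1(\overline\cH)$ and $|\nabla G|\le C\ep^{1/6}$, with $C$ independent of $\ep$. The restriction of $\mu$ to $\Gamma$ is $\partial_Yh\,dX$, so $0\le\partial_Yh\le2-\cos X$ there. At $X=0$ this gives
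\begin{equation}\label{sigma}
-C\ep^{1/6}\le\sigma\le1+C\ep^{1/6}.
\end{equation}

By (\ref{window}) we have $\mu'\ne0$, so $E$ contains a point of $\cH\setminus B$. Let $E^\ep$ be the closure of the component of $E\cap\cH$ through this point. Since $E$ is a continuum which is not contained in $\cH$, the continuum $E^\ep$ meets $\Gamma$. Taking derivatives from within $\overline\cH$, we have
$$|\nabla v_0-\sigma\nabla Y|\le C\ep^{1/6}\quad\text{on }E^\ep .$$

Now suppose that this happens for a sequence $\ep\to0$. Passing to a limit once more, we get a continuum $E^0\subset\overline\cH$ which meets $\Gamma$ and is not contained in $B$. On $E^0$ we have $\nabla v_0=\sigma\nabla Y$, where $\sigma\le1$ by (\ref{sigma}). At a point of $E^0\cap\Gamma$ this says that $2-\cos X=\sigma$. Hence $\sigma=1$ and $0\in E^0$. By Lemma \ref{pot}(iii), $1-\cos Z=0$ on $E^0\cap B$. So $0$ is an isolated point of the nondegenerate continuum $E^0$, which is impossible.
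\end{proof}

\section{Singularity formation}

In this section we prove Theorem \ref{t3}. On flat $\C^2$, the form $\ze+a\,\om_1$ is a real $(1,1)$-form with respect to $I$, and it is indefinite because $|a|<1$. Two indefinite Hermitian forms with the same determinant are equivalent under $SL(2,\C)$. We can therefore choose complex linear coordinates $(z,w)$, not necessarily unitary, such that $\theta=dz\wedge dw$ and $\ze+a\,\om_1$ is a positive multiple of
$$\chi=\re(dz\wedge d\overline w).$$
Write $z=x+iy$ and $s=\re w$. We work in $\cC\times\C$.

\medskip\noindent{\bf The initial surfaces.}
Fix $\ep$ and $\delta$ as in Proposition \ref{gap}, small enough that also
\begin{equation}\label{room}
\int_{\{y\le2\}}\varphi\,\Delta v_\delta\,dx\,dy>2\ep .
\end{equation}
Let $Q(y)$ be the quadratic polynomial which equals $v_\delta$ for $y\ge\frac32$. Define
$$v(z)=v_\delta(z)+(v_\delta-Q)(6i-z),\qquad k=-2i\,\partial_zv=-v_y-iv_x .$$
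Redefine $\varphi$ on $\{y\ge3\}$ so that $\varphi(6i-z)=\varphi(z)$. On $\{y\le4\}$ we have $v=v_\delta$, and $\varphi$ is unchanged. Also $\cD_\pm v>0$ everywhere. Consider the annulus
$$L=\{(z,k(z)):-2\le y\le8\},$$
oriented by $dy\wedge dx$. It is invariant under a point reflection $\iota(z,w)=(6i-z,c-w)$ with $c$ real, and
$$\theta|_L=\Delta v\;dy\wedge dx>0,\qquad \chi|_L=\cD_-v\;dy\wedge dx>0 .$$
Let $\nu_0$ be the measure on $L$ defined by $\theta$. On $L$ the function $s=-v_y$ is strictly decreasing in $y$. The boundary circles are $\{y=8,\ w=s_-\}$ and $\{y=-2,\ w=s_+\}$, for real numbers $s_-<s_+$. Near them $L$ has the form $\{y=\Upsilon(s),\ \im w=0\}$ with $\Upsilon'=-1/(2\delta)$. On any surface of this form,
\begin{equation}\label{profile}
\theta=\chi=dx\wedge ds,\qquad u=c_0\Upsilon'+c_1,
\end{equation}
where $c_0=\om_1(\partial_x,\partial_y)>0$ and $c_1=\om_1(\partial_x,\partial_s)$.

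For a large integer $n$ put $R=e^{n^2}$ and $\ell=s_+-s_-+1/n$. Join $L$ smoothly to $L+(iR,\ell)$ by a surface $\{y=\Upsilon_n(s),\ \im w=0\}$, where $s_+\le s\le s_++1/n$. We choose $\Upsilon_n$ so that $-1/(2\delta)\le\Upsilon_n'\le2nR$. We also require $\Upsilon_n'\ge n$, except on two end intervals on which $\Upsilon_n$ is within $1/n$ of its end values.

The translates of these two pieces by multiples of $(iR,\ell)$ form a cylinder $\Sigma$. It is a graph over the variables $(x,s)$. Its quotient by $(iR,\ell)$ is an embedded torus $S$ in $\C^2/\Lambda_n$, where $\Lambda_n$ is generated by $(2\pi,0)$ and $(iR,\ell)$. Add two sufficiently long vectors to $\Lambda_n$ to get a flat torus $M$ in which $S$ is still embedded. With $\rho=\theta|_S$, the inclusion lies in $\mathcal N$, and $\chi|_S>0$. Note that $\int_S\rho=2\pi\ell$ is bounded.

We will show that for all large $n$ the flow becomes singular in finite time. The singularity is then of Type II by Theorem \ref{t1}. \emph{Assume, for a contradiction, that the flow exists for all time for a sequence $n\to\infty$.} Lift these flows to proper maps $f_t:\Sigma\to\cC\times\C$. Below, constants do not depend on $n$ or $t$, and the \emph{mass} of a set is its $\rho$-measure.

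\medskip\noindent{\bf Uniform estimates.}

\begin{lemma}\label{unif}
At all times the following hold.
\begin{enumerate}
\item[(i)] $-U\le u\le CnR$ for a constant $U>0$, and $\int_Su\,\rho\ge R/C$.
\item[(ii)] $|w-\ell y/R|\le C$ on $\Sigma$.
\item[(iii)] Let $D$ be a compact domain in the universal cover of $S$ whose boundary has length $l$. Then $D$ has area at most $Cl^2$, and $f(D)$ lies within distance $Cl$ of $f(\partial D)$.
\item[(iv)] For each $y_1\in\R$, the subset $\{|y-y_1|\le1\}$ of $\Sigma$ has area at most $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $u$ and $\tilde w=w-\ell y/R$ are defined on $S$ and are annihilated by $\Box$. So (i) and (ii) follow from (\ref{profile}), (\ref{box}) and the maximum principle.

Since $\lambda\le u+2U+1$, we have
\begin{equation}\label{cal}
d\mu\le f^*\omega,\qquad\text{where }\ \omega=\om_1+(2U+1)\om_2 .
\end{equation}
The integral of a linear primitive of $\omega$ over a closed curve is bounded by a constant times the square of its length. Stokes' theorem now gives the area bound in (iii). Suppose that $p\in D$ and that $f(p)$ has distance $d$ from $f(\partial D)$. Let $\mathcal A(r)$ be the area of $D\cap\{|f-f(p)|\le r\}$. The area bound and the coarea formula give $\mathcal A\le C(\mathcal A')^2$ for almost all $r<d$. Hence $d^2\le C\mathcal A(d)\le Cl^2$.

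For (iv), write $\omega=c'dx\wedge dy+\re(d\tilde w\wedge\gamma)$, where the number $c'$ and the constant 1-form $\gamma$ are bounded. Let $\phi(y)=1/\cosh((y-y_1)/N)$. By (\ref{cal}), Stokes' theorem and (ii),
$$\int_\Sigma\phi\,d\mu\le2\pi|c'|\int_\R\phi\,dy+\frac CN\int_\Sigma\phi\,d\mu .$$
The integrals are finite by periodicity, and we take $N=2C$.
\end{proof}

Let $m_0=\int\varphi\,d\nu_0$. At time zero, $\int_\Sigma\varphi(z)\rho=m_0+O(1/n)$. Define $t_n\in(0,\infty]$ to be the first time at which
\begin{equation}\label{stop}
\int_\Sigma\varphi(z)\,\rho=m_0-\ep .
\end{equation}

\begin{lemma}\label{fast}
We have $t_n\le C/n$.
\end{lemma}
\begin{proof}
We use a version of Moser's logarithmic estimate \cite{Mo}. Let $t<t_n$. The subset $\{-2\le y\le8\}$ of $\Sigma$ injects into $S$. It has mass at least $m_0-\ep>0$ and area at most $C$. Since $|u|\rho\le d\mu$, the set $\{u\le C'\}\subset S$ has mass at least $1/C$, provided that the constant $C'$ is large. By Lemma \ref{unif}(i), for $C'$ large the set $\{u\ge R/C'\}$ has mass at least $1/(Cn)$.

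We claim that each regular level set of $u$ between $C'$ and $R/C'$ has length $l\ge1/(C\sqrt n)$. Noncontractible loops in $S$ have length at least $1/C$, so we may assume that every component bounds a disc. By Lemma \ref{unif}(iii) these discs have total mass at most $Cl^2$. The complement of their union is connected and misses the level set. So the union contains one of the two sets above, and the claim follows.

Let $\psi=\log(u+U+1)$, so that $\Box\psi=\lambda^2|\nabla\psi|^2$. The Cauchy--Schwarz inequality and the coarea formula give
$$\frac{d}{dt}\int_S\psi\,\rho=\int_S\lambda^2|\nabla\psi|^2\rho\ge\frac1C\Big(\int_S|\nabla\psi|\,d\mu\Big)^2\ge\frac{(\log R)^2}{Cn}=\frac{n^3}{C}.$$
Since $0\le\psi\le Cn^2$, the lemma follows.
\end{proof}

Write $F_n=f_{t_n}$ and $\nu_n=(F_n)_*\rho$.

\begin{lemma}\label{frozen}
(i) If $\mathcal K\subset\cC\times\C$ is compact and disjoint from $L$, then $u\to+\infty$ uniformly on $F_n^{-1}(\mathcal K)$.

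(ii) Every weak limit $\nu$ of the measures $\nu_n$ satisfies $\nu\le\nu_0$.
\end{lemma}
\begin{proof}
(i) Let $\psi\ge0$ be smooth, with compact support disjoint from $L$. For $n$ large, $u+U\ge\psi\circ f$ at time zero. Consider $\Theta=u+U+1+C_\psi t-\psi\circ f$. At a first zero of $\Theta$ we would have $-U\le u\le\sup\psi$, which bounds $\lambda$ independently of $n$. By (\ref{box}), $\Box\Theta>0$ at that point if $C_\psi$ is large enough, and this is impossible. So $\Theta>0$. Since $t_n\to0$ and $\psi$ may be arbitrarily large on $\mathcal K$, (i) follows.

(ii) Now let $\psi$ be any smooth function of compact support, and let $\gamma(u)=(1-u/N)_+^3$. We have $\gamma'^2\le C_N\gamma''$ for $u\ge-U$, and $\lambda\le C_N$ wherever $\gamma\ne0$. Hence
$$\Box(\psi^2\gamma)=\gamma\,\Box(\psi^2)-\lambda^2\psi^2\gamma''|\nabla u|^2-4\lambda^2\psi\gamma'\,\nabla\psi\cdot\nabla u\le C_{\psi,N}.$$
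The left side is supported in a set of bounded mass. Integrate over $\Sigma\times[0,t_n]$. Use $\gamma\le(1+U/N)^3$ at time zero, and use $\gamma\ge1-3u/N$ and Lemma \ref{unif}(iv) at time $t_n$. In the limit we obtain
$$\int\psi^2d\nu\le(1+U/N)^3\int\psi^2d\nu_0+C_\psi/N .$$
Now let $N\to\infty$.
\end{proof}

\medskip\noindent{\bf The limit map.}
With the metric induced by $F_n$, the oriented cylinder $\Sigma$ covers a torus, so it is conformal to $\cC$. Choose the identification so that $z\circ F_n$ is homotopic to the identity and $y(F_n(0))=0$.

\begin{lemma}\label{limit}
A subsequence of $F_n$ converges locally uniformly, and weakly in $W^{1,2}_{\rm loc}$, to a proper continuous map $F=(z,w):\cC\to\cC\times\C$ such that:
\begin{enumerate}
\item[(i)] $w$ is bounded, $z$ is homotopic to the identity, and $F$ is holomorphic on $\cO=\cC\setminus F^{-1}(L)$;
\item[(ii)] $F^*\theta$ is real and nonnegative, and its push-forward is $m(z)\nu_0$, where $0\le m\le1$ and $\int\varphi\,(1-m)\,d\nu_0=\ep$.
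\end{enumerate}
\end{lemma}
\begin{proof}
Put $\langle y\rangle=\sqrt{1+y^2}$. By Lemma \ref{unif}(iv), the induced metric divided by $\langle y\rangle^2$ has bounded total area. Let $p\in\cC$ and let $r$ be small. By the Courant--Lebesgue lemma, some circle about $p$ with radius in $[r^2,r]$ has length at most $e(r)=C|\log r|^{-1/2}$ in this metric. Let $N$ be the minimum of $\langle y\rangle$ on the circle. Then $\langle y\rangle\le2N$ there, so the induced length of the circle is at most $2e(r)N$. By Lemma \ref{unif}(iii), the image of the enclosed disc has diameter at most $Ce(r)N$. In particular $N\le2\langle y(F_n(p))\rangle$ for small $r$. So on the disc of radius $r^2$ about $p$,
$$\operatorname{osc}F_n\le Ce(r)\,\langle y(F_n(p))\rangle .$$
Together with Lemma \ref{unif}(ii), this shows that the $F_n$ are locally bounded and equicontinuous. Their energies are locally bounded by conformality and Lemma \ref{unif}(iv). This gives the convergence, and $w$ is bounded by Lemma \ref{unif}(ii).

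Next suppose that $|y(F_n(p))|\le N$. By the oscillation bound, $|y|\le C_N$ on the horizontal annuli of unit width about $p$ and about $0$. Each of them therefore contains a horizontal circle whose image has length at most $C_N$. The form $\omega$ is exact on $\cC\times\C$, so by (\ref{cal}) the region between these circles has area at most $C_N$. On the other hand the image of every horizontal circle has length at least $1/C$. By conformality, $|\im p|\le C_N$. Thus the $F_n$ are uniformly proper, and $F$ is proper.

For an oriented conformal immersion, $|\overline\partial F_n|^2\le C(1-u/\lambda)|dF_n|^2$. Lemma \ref{frozen}(i) then shows that $F$ is holomorphic on $\cO$. By the weak continuity of Jacobians, the positive measures $F_n^*\theta=\rho$ converge to $F^*\theta$. By uniform properness their push-forwards converge too. So (ii) follows from Lemma \ref{frozen}(ii) and (\ref{stop}).
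\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We use $F$ to construct a $\delta$-admissible set satisfying (\ref{window}).

\smallskip\noindent\emph{Step 1. Separating the two ends.}
Both ends of $\cC$ lie in $\cO$. Add them to $\cO$ as points of the Riemann sphere. Then $w$ extends holomorphically. The map $z$ is proper and homotopic to the identity, so $e^{iz}$ has a simple zero at the upper end and a simple pole at the lower end.

Let $\mathcal I$ be the open interval of values taken by $s$ on $L\cap\{2<y<4\}$. The strip $\{\re w\in\mathcal I\}$ meets $w(L)$ only in the real axis. Suppose that $w$ is nonconstant on a component of $\cO$. Its image is then a bounded open set whose boundary lies in $w(L)$. Such a set misses the upper and lower halves of the strip, since these are connected and unbounded. Being open, it misses the whole strip. Only countably many values are taken on the remaining components. We can thus choose $s_0\in\mathcal I$ which is not a value of $s$ on $\cO$ or at the ends.

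It follows that $F$ maps $\{s=s_0\}$ into a circle $\{y=y_0,\ w=s_0\}\subset L$, where $2<y_0<4$. Note that $L\cap\{s>s_0\}=L\cap\{y<y_0\}$. Replacing $F(p)$ by $\iota F(-p)$ if necessary, which preserves the properties in Lemma \ref{limit}, we may assume that
\begin{equation}\label{half}
\frac\ep2\le\int_{\{y<y_0\}}\varphi\,(1-m)\,d\nu_0\le\ep .
\end{equation}
Let $\cC^\pm=\{\pm(s-s_0)>0\}$, as subsets of the domain. By (\ref{room}) and Lemma \ref{limit}(ii), $F^*\theta$ has positive integral over each of them. The function $\hat w=(w-s_0)1_{\cC^+}$ is continuous, lies in $W^{1,2}_{\rm loc}$, and has nonnegative real part. By Stokes' theorem,
$$0<\int_{\cC^+}F^*\theta=\int_\cC dz\wedge d\hat w=2\pi\big(\hat w(+i\infty)-\hat w(-i\infty)\big).$$
So $\cC^+$ contains the upper end. In the same way, $\cC^-$ contains the lower end.

\smallskip\noindent\emph{Step 2. The holomorphic part is a graph.}
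From now on the ends are not counted as points. The map $z:\cC^+\to\cC$ sends the boundary into $\{y=y_0\}$. By Step 1 it has degree 1 over $\{y>y_0\}$ and degree 0 over $\{y<y_0\}$. Almost everywhere on $F^{-1}(L)$ we have $dw=d(k(z))$, and hence $F^*\theta=-\Delta v(z)\,z^*(dx\wedge dy)$. Thus $\cC^+\cap F^{-1}(L)$ contributes $-m$ to the degree over $\{-2\le y<y_0\}$, and nothing elsewhere.

Let $\mathfrak n(z)$ be the number of preimages of $z$ in $\cO^+=\cO\cap\cC^+$. The integral formula for the degree holds for continuous $W^{1,2}$ maps, by smooth approximation. It gives, almost everywhere,
\begin{equation}\label{degree}
\mathfrak n=1\ \text{ on }\{y>y_0\},\qquad \mathfrak n=m\ \text{ on }\{-2\le y<y_0\},\qquad \mathfrak n=0\ \text{ on }\{y<-2\}.
\end{equation}
The function $z$ is not constant on any component of $\cO^+$. Indeed, such a component would be bounded, and $w$ would equal the constant $k(z)$ on its boundary and so throughout. The component would then be mapped into $L$. Hence $z$ is an open map on $\cO^+$. Since $\mathfrak n\le1$ almost everywhere, it is a conformal bijection onto an open set $O\subset\{y>-2\}$.

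Put $E'=\{y\ge-2\}\setminus O$, and define
$$g=w\circ z^{-1}\ \text{ on }O,\qquad g=k\ \text{ on }E',\qquad g=4\delta\ \text{ on }\{y\le-2\}.$$
The map $F$ is proper and sends $\partial\cO^+$ into $L\cap\{y\le y_0\}$. So $\partial O\subset\{y\le y_0\}$, and $g-k$ tends to zero at $\partial O$. Therefore $E'\subset\{y\le y_0\}$, and $g$ is bounded and continuous. By conformal invariance $g$ has finite Dirichlet integral on bounded parts of $O$. It follows that $(g-k)1_O$ lies in $W^{1,2}_{\rm loc}$, with gradient $1_O\nabla(g-k)$. Hence
\begin{equation}\label{dbar}
\partial_{\bar z}g=1_{E'}\,\partial_{\bar z}k=-\tfrac i2\,1_{E'}\,\Delta v .
\end{equation}
Moreover $O$ is connected. It has only one unbounded component. If $O'$ were a bounded component, the $\bar z$-derivative of the compactly supported function $(g-k)1_{O'}$ would have integral $\frac i2\int_{O'}\Delta v\ne0$.

\smallskip\noindent\emph{Step 3. Connectedness.}
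Here we use the fact that the domain of $F$ is a cylinder. Let $E$ be the component of $E'$ containing $\{y=-2\}$. We claim that $E'\setminus E$ has measure zero.

Regard $O$ as a domain in the sphere, and exhaust it by smoothly bounded subdomains. A given component of $E'$ other than $E$ eventually lies in a complementary disc containing neither end. So $E'\setminus E$ is covered by countably many open discs $D\subset\cC$ with smooth boundary in $O$. Fix such a disc. The preimage of $\partial D$ in $\cO^+$ is a Jordan curve. It is contractible because $z$ is homotopic to the identity, so it bounds a disc $D'$ in the domain.

Since $O$ is connected, there is a path in $O$ from the upper end which first meets $\partial D$ at its final point, transversally. This path arrives from outside $D$, and its preimage arrives from outside $D'$. As $z$ is conformal, $z:\partial D'\to\partial D$ therefore preserves orientation. By Stokes' theorem and (\ref{dbar}),
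$$0\le\int_{D'}F^*\theta=-\int_{\partial D}g\,dz=\int_Ddz\wedge dg=-\int_{E'\cap D}\Delta v\,dx\,dy .$$
Since $\Delta v>0$, the set $E'\cap D$ has measure zero. This proves the claim.

We may thus replace $E'$ by $E$ in (\ref{dbar}). As $v=v_\delta$ on $\{y\le4\}$, the set $E$ is $\delta$-admissible. By (\ref{degree}), $1-m=1_E$ almost everywhere on $\{-2\le y<y_0\}$. So (\ref{half}) says that $E$ satisfies (\ref{window}). This contradicts Proposition \ref{gap}.
\end{proof}

\end{document}
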